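\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\he}{{\hat\varepsilon}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\hA}{\widehat A}
\newcommand{\fb}{\mathfrak b}
\newcommand{\so}{\mathsf o}
\newcommand{\sN}{\mathsf N}
\newcommand{\sS}{\mathsf S}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sU}{\mathsf U}
\newcommand{\one}{\mathbf 1}
\newcommand{\les}{\lesssim}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
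\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ex}{ex}

\title{Sharp convergence rates in homogenization of locally periodic parabolic systems in nonsmooth cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove scale-invariant $O(\e)$ error estimates for parabolic systems with locally periodic coefficients in $C^1$ and Lipschitz cylinders. The error is bounded by the data, with no logarithmic loss and no regularity assumption on the homogenized solution. In $C^1$ cylinders we obtain all non-endpoint scale-invariant mixed norms for scalar equations, and the exact range of Lebesgue norms for systems. In Lipschitz cylinders the estimate in $L^2(0,T;L^{2d/(d-1)}(\Omega))$ holds if the homogenized symbol is symmetric, and can fail otherwise.

\smallskip\noindent
\emph{Keywords:} homogenization, parabolic systems, convergence rates, nonsmooth domains. \emph{MSC:} 35B27.
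\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain and $\Omega_T=\Omega\times(0,T)$. We study the $\R^m$-valued solutions of
\begin{equation}\label{eq}
\cP_\e u_\e:=\partial_tu_\e-\dv(A^\e\nabla u_\e)=f\ \text{ in }\Omega_T,\qquad u_\e=U\ \text{ on the parabolic boundary},
\end{equation}
where $\phi^\e(x,t):=\phi(x,t;x/\e,t/\e^2)$ and $0<\e\le\operatorname{diam}\Omega$. The coefficient $A(x,t;y,\tau)$ is $1$-periodic in $(y,\tau)$. We regard it as a strongly measurable map from $\Omega_T$ into $L^\infty(\T^{d+1})$, whose norm is written $\|\cdot\|$, and assume
\begin{equation}\label{ell}
\|A\|\le1/\mu,\qquad A\xi\cdot\xi\ge\mu|\xi|^2\quad(\xi\in\R^{m\times d}).
\end{equation}
We also assume that there are nonnegative $a\in L^\infty(0,T;L^d(\Omega))$ and $b\in L^2(0,T)$ such that, off a null set,
\begin{equation}\label{smooth}
\begin{aligned}
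\|A(x,t)-A(x',t)\|&\le|x-x'|\,(a(x,t)+a(x',t)),\\
\|A(x,t)-A(x,t')\|&\le|t-t'|^{1/2}(b(t)+b(t')).
\end{aligned}
\end{equation}
Throughout, $U\in L^2(0,T;H^1(\Omega))$ and $f,\partial_tU\in L^2(0,T;H^{-1}(\Omega))$. We denote by $u_0$ the solution of \eqref{eq} with $\cP_\e$ replaced by the homogenized operator $\cP_0=\partial_t-\dv(\hA(x,t)\nabla)$. The norm of $L^{r,q}=L^r_tL^q_x$ is written $\|\cdot\|_{r,q}$.

Put $p_0=\frac{2d}{d-1}$ and $q_0=\frac{2d}{d+1}$. For $\partial\Omega\in C^{1,1}$, Y.~Xu \cite[Theorem 1.1]{Xu} obtained
\begin{equation}\label{xu}
\|u_\e-u_0\|_{2,p_0}\le C\e\{\|\nabla^2u_0\|_{2,q_0}+\|\partial_tu_0\|_{2,q_0}+\|\nabla u_0\|_{2,p_0}\}
\end{equation}
under a condition on $A$ that implies \eqref{smooth} (see Remark \ref{rem}). This extends the periodic results of \cite{GS,NX} and an elliptic estimate of Shen \cite{Sh}. Rates in $L^2$ for other time scales are in \cite{GN}. Rates in $L^{2(d+2)/d}$ appear in \cite{Zh} for an interface problem and in \cite{GX} for random coefficients in the whole space.

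Below $C^{1,1}$ the right side of \eqref{xu} may be infinite for smooth data. The nearly optimal bounds in terms of the data that we know of all lose a logarithm. See \cite{KLS,XuQ} for elliptic systems in Lipschitz domains, \cite{XZ} for parabolic elasticity in Lipschitz cylinders, and the recent paper \cite{GX} for random parabolic systems in $C^1$ cylinders. In the elliptic case the loss is known to disappear if $u_0$ is assumed to have two derivatives \cite{Sh,XuQ}.

We remove the loss without that assumption, and we extend the range of exponents. Call $(r,q;s,p)$ \emph{admissible} if
\[
1<r\le s<\infty,\qquad 1<q\le p<\infty,\qquad \frac2r+\frac dq=\frac2s+\frac dp+1 .
\]
The last relation makes \eqref{main} below invariant under parabolic dilations. Set
$\cD(U)=\|\nabla^2U\|_{r,q}+\|\partial_tU\|_{r,q}+\|\nabla U\|_{s,p}$, with norms over $\Omega_T$.

\begin{theorem}\label{T1}
Let $\Omega$ be a bounded $C^1$ domain, let $A$ satisfy \eqref{ell}--\eqref{smooth}, and let $(r,q;s,p)$ be admissible. If $m\ge2$, assume also that
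\begin{equation}\label{range}
\frac d2\le\frac2s+\frac dp\le\frac d2+1,\qquad \frac{2(d+2)}{d+4}\le q\le p\le\frac{2(d+2)}d .
\end{equation}
Then
\begin{equation}\label{main}
\|u_\e-u_0\|_{s,p}\le C\e\{\|f\|_{r,q}+\cD(U)\}\qquad\text{and}\qquad\|u_\e-u_0\|_{s,p}\le C\e\,\cD(u_0),
\end{equation}
where $C$ depends only on $\Omega,T,A$ and the exponents.
\end{theorem}

\begin{theorem}\label{T2}
Let $\Omega$ be a bounded Lipschitz domain and let $A$ satisfy \eqref{ell}--\eqref{smooth}. Suppose that
\begin{equation}\label{sym}
\text{the $m\times m$ matrix $\hA_{ij}(x,t)\xi_i\xi_j$ is symmetric for every $\xi\in\R^d$.}
\end{equation}
Then \eqref{main} holds for $(r,q;s,p)=(2,q_0;2,p_0)$.
\end{theorem}

The exponents $(2,q_0;2,p_0)$ satisfy \eqref{range}, so Theorem \ref{T1} contains \eqref{xu}. Condition \eqref{sym} always holds if $m=1$. It also holds if $A^*(x,t;y,\tau)=A(x,t;y,-\tau)$. For systems, restrictions of both kinds are needed.

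\begin{theorem}\label{T3}
(i) Let $\Omega$ be a ball and $m=2$. If $(r,q;s,p)$ is admissible and $\frac2s+\frac dp\notin[\frac d2,\frac d2+1]$, then the first estimate in \eqref{main} fails for some $A=A(y,\tau)$ satisfying \eqref{ell}.

(ii) Let $\Omega=(0,1)^d$ and $m=3$. For $(2,q_0;2,p_0)$, both estimates in \eqref{main} fail for some smooth $A=A(y)$ satisfying \eqref{ell}.
\end{theorem}

Thus, for $1<q<d+2$ and $\frac1p=\frac1q-\frac1{d+2}$, the estimate from $L^q(\Omega_T)$ to $L^p(\Omega_T)$ holds for all scalar equations in $C^1$ cylinders. It holds for all systems there if and only if $\frac{2(d+2)}{d+4}\le q\le2$. We leave open whether, for systems in mixed norms, the second condition in \eqref{range} can be relaxed. We do not treat boundary data rougher than those allowed by $\cD(U)<\infty$.

The proofs use duality, as in \cite{Su,GS,Xu}, and two further observations. First, averages of the conormal derivative at successive scales form a martingale, whose increments are bounded by a Campanato excess. This gives $L^P$ bounds in boundary layers for all $P<\infty$ in $C^1$ cylinders, without symmetry or a maximum principle. Excess decay in homogenization goes back to \cite{AL}. Its use together with Carleson measures follows \cite{DLM,BTZ}, which concern positive solutions of scalar elliptic equations. For symmetric periodic elliptic equations, large-scale layer estimates are proved by other means in \cite{SZ}.

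Second, the term responsible for the logarithm has the form $\e\iint\mathsf c[\nabla^2u_0,\nabla v_0]$, where $v_0$ solves the dual problem. This integral need not converge absolutely, but it has the cancellation found in Dahlberg's bilinear estimate \cite{Da}.

Section 2 constructs the two-scale expansion. Section 3 contains the boundary layer estimates. Theorems \ref{T1} and \ref{T2} are proved in Section 4, and Theorem \ref{T3} in Section 5. We write $\les$ for an inequality whose constant is independent of $\e$, the solutions, and the point and scale considered.

\section{Preliminaries and correctors}

\subsection{Notation and standard estimates}

By dilation, assume $\operatorname{diam}\Omega=1$. For $z=(x,t)$ let $|z|=\max\{|x|,|t|^{1/2}\}$, and let $Q_\rho(z)=B_\rho(x)\times I_\rho(t)$ be the corresponding ball. Put $\cO=\Omega\times\R$, $\delta=\operatorname{dist}(x,\partial\Omega)$ and $\Gamma_\rho=\{z\in\R^{d+1}:\delta<\rho\}$. Functions on $\cO$ are extended by zero. Set
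\[
\av f{\kappa,\rho}(z)=\Big(\fint_{Q_\rho(z)}|f|^\kappa\Big)^{1/\kappa},\quad \osc_\rho f=\inf_c\av{f-c}{2,\rho},\quad M_\kappa f=\sup_\rho\av f{\kappa,\rho},\quad \cI_\kappa f=\int_0^\infty\av f{\kappa,\rho}\,d\rho .
\]
We use freely that $\iint|fg|\le\iint\av f{\kappa,\rho}\av g{\kappa',\rho}$, and that $\|\av f{\kappa,\rho}\|_{r,q}\le\|f\|_{r,q}$ for $\kappa\le\min\{r,q\}$. Since $\Omega$ is Lipschitz,
\begin{gather}
\av f{2,2\rho}(z)\les\osc_{2\rho}f(z)\quad\text{if $f=0$ outside $\cO$ and }Q_\rho(z)\not\subset\cO,\label{zero}\\
\int_{\delta<h}|\psi|\,dx\les h\int_{\R^d}|\nabla\psi|\,dx\quad\text{for }\psi\in W^{1,1}(\R^d),\ h\les1.\label{trace}
\end{gather}

Reflect $A$ evenly at $t=0$ and $t=T$, and join it to the identity by a cutoff in $t$. Then \eqref{ell}--\eqref{smooth} hold on $\cO$, with $b\in L^2(\R)$. The inverse $\cP_\e^{-1}:L^2(\R;H^{-1})\to L^2(\R;H^1_0)$ is causal, and
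\begin{equation}\label{energy}
\|w\|_{\infty,2}+\|\nabla w\|_2\les\|G\|_2+\|g\|_{1,2}\quad\text{for }w=\cP_\e^{-1}(\dv G+g).
\end{equation}
Put $\cT=\cP_\e^{-1}\dv$, $\cE=\cP_\e^{-1}-\cP_0^{-1}$ and $\cB=A^\e-\hA$. Then $\cE f=\cT(\cB\nabla\cP_0^{-1}f)$, and
\begin{equation}\label{split}
u_\e-u_0=\cT(\cB\nabla U\one_{\Omega_T})+\cE\big((f-\cP_0U)\one_{\Omega_T}\big)\quad\text{in }\Omega_T.
\end{equation}
By time reversal, all results below also hold for the adjoint operators. The corresponding objects carry a star.

Let $\cP$ be $\cP_\e$ or $\cP_0$. A \emph{$\cP$-solution in $Q$} is a function $w\in L^2(\R;H_0^1)$ with $\cP w=0$ in $Q\cap\cO$. Let $q_1=\frac{4d}{2d+3}$ and $[f]_\rho^2=\fint_{I_\rho}(\fint_{B_\rho}|f|^{q_1})^{2/q_1}$. If $\cP w=\dv G+f$ in $Q_{2\rho}\cap\cO$ and $w=0$ on $Q_{2\rho}\cap\partial\cO$, we have Caccioppoli's inequality in the form
\begin{equation}\label{cacc}
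\sup_{I_\rho}\Big(\fint_{B_\rho}|w|^2\Big)^{1/2}+\rho\av{\nabla w}{2,\rho}+\av w{2+4/d,\rho}\les\av w{1,2\rho}+\rho\av G{2,2\rho}+\rho^2[f]_{2\rho}.
\end{equation}
If the equation holds in $Q_\rho\subset\cO$ and $\kappa\in\{1,2\}$, we have Poincar\'e's inequality
\begin{equation}\label{poin}
\inf_c\av{w-c}{\kappa,\rho}\les\rho\av{\nabla w}{\kappa,\rho}+\rho\av G{1,\rho}+\rho^2\av f{1,\rho}.
\end{equation}
If instead $Q_\rho\not\subset\cO$, then $\av w{\kappa,2\rho}\les\rho\av{\nabla w}{\kappa,2\rho}$. For $U$ defined on $\R^{d+1}$, put $D=|\nabla^2U|+|\partial_tU|$. Poincar\'e's inequality and telescoping give
\begin{equation}\label{sob}
\inf_c\av{\nabla U-c}{1,\rho}\les\rho\av D{1,\rho},\qquad \Big|\nabla U(z)-\fint_{Q_\rho(z)}\nabla U\Big|\les\int_0^{2\rho}\av D{1,h}(z)\,dh .
\end{equation}
In particular, $|\nabla U|\les\cI_1D$ if $U$ has compact support.

\begin{lemma}\label{L:pot}
If $(r,q;s,p)$ is admissible and $1\le\kappa<\min\{r,q\}$, then $\|M_\kappa f\|_{r,q}+\|\cI_\kappa f\|_{s,p}\les\|f\|_{r,q}$.
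\end{lemma}

\begin{proof}
The partial maximal operators $M^x_\kappa$ and $M^t_\kappa$ are bounded on $L^{r,q}$ by the Hardy--Littlewood and Fefferman--Stein theorems. Hence so is $M_\kappa$. For $\cI_\kappa$ we use Hedberg's argument. If $r<s$, let $\theta=\frac2r-\frac2s$ and $g(t)=\|f(t)\|_q$. By Young's inequality,
\[
\|\av f{\kappa,\rho}(\cdot,t)\|_p\les\rho^{\theta-1}\min\{M^t_\kappa g(t),\rho^{-2/r}\|g\|_r\}.
\]
The integral in $\rho$ is $\les(M_\kappa^tg)^{r/s}\|g\|_r^{1-r/s}$. If $r=s$, let $g=M^t_\kappa f$. Then $\av f{\kappa,\rho}\les\min\{M^x_\kappa g,\rho^{-d/q}\|g(t)\|_q\}$, so $\cI_\kappa f\les(M_\kappa^xg)^{q/p}\|g(t)\|_q^{1-q/p}$. The claim follows in both cases.
\end{proof}

\subsection{Correctors and effective coefficients}

Let $B(y,\tau)$ be periodic and satisfy \eqref{ell}. For $\xi\in\R^{m\times d}$, let $\chi$ be the periodic solution of $\partial_\tau\chi=\dv B(\xi+\nabla\chi)$ with mean zero. Set $\widehat B\xi=\int_{\T^{d+1}}B(\xi+\nabla\chi)$ and $J=B(\xi+\nabla\chi)-\widehat B\xi$. By definition $\hA(z)=\widehat{A(z)}$. This matrix is elliptic, and $\cP_\e^*$ homogenizes to $\cP_0^*$.

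We use the flux correctors of \cite[Section 2.4]{Xu}. Solve $(\partial_\tau-\Delta)g_i=J_i$ and $(\partial_\tau-\Delta)g_0=\chi$ on the torus, with mean zero. Then $\partial_\tau g_0=\partial_ig_i$. Hence $\phi_i=g_i-\partial_ig_0$ and $\sigma_{ki}=\partial_ig_k-\partial_kg_i$ satisfy
\[
\dv\phi=\chi,\qquad J=\partial_\tau\phi+\dv\sigma,\qquad\sigma_{ki}=-\sigma_{ik},
\]
where $(\dv\sigma)_i=\partial_k\sigma_{ki}$. Let $\mathsf C(B,\xi)=(\chi,\nabla\chi,\phi,\nabla\phi,\partial_\tau\phi,\sigma,\nabla\sigma)$. The energy and Meyers estimates give, for some $\bar q\in(2,2+\frac4d]$,
\begin{equation}\label{cell}
\|\mathsf C(B,\xi)-\mathsf C(B',\xi')\|_2\les|\xi-\xi'|+\|B-B'\||\xi|,\qquad\|(\chi,\phi,\nabla\phi)\|_{2+4/d}+\|\nabla\chi\|_{\bar q}\les|\xi|.
\end{equation}
So $\hA$ satisfies \eqref{smooth} up to a constant, and $|\nabla\hA|\les a$. Define
\[
\omega_\rho=\rho\big(\av a{d,\rho}+\av b{2,\rho}\big),\qquad\gamma_\rho(z)^2=\rho^{-2d-4}\iint_{(Q_\rho(z)\cap\cO)^2}|\hA(z')-\hA(z'')|^2\,dz'dz''.
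\]
Then
\begin{equation}\label{om}
\gamma_\rho\les\omega_\rho\les1,\qquad\av{\omega_h}{2,\rho}\les(h/\rho)\,\omega_{2\rho}\quad(h\le\rho).
\end{equation}

\begin{lemma}\label{L:coef}
(i) If $Q=Q_\rho(z)\subset\cO$ and $P<\infty$, then $(\fint_Q\|A-\fint_QA\|^P)^{1/P}\les\omega_\rho(z)$.

(ii) With $a_*=M^x_{3/2}a\in L^{\infty,d}$ and $b_*=M^t_{3/2}b\in L^2(\R)$,
\[
\sum_{\rho\in2^{\mathbb Z}}\frac{\gamma_\rho^2}\rho\les a_*+b_*,\qquad\int_\R\|\hA(\cdot,t+h)-\hA(\cdot,t)\|_\infty^2\frac{dh}{|h|^{3/2}}\les b_*(t).
\]

(iii) For each $\eta>0$, $\sum_{j=0}^{n-1}\gamma_{2^{-j}R}(z)\le\eta n+C_\eta$ for all $z$, $n$ and $R\le1$.

(iv) Let $R\le1$. Let $\nu$ be normalized Lebesgue measure on $Q_R(z_0)$, or normalized surface measure on $Q_R(z_0)\cap\partial\cO$ with $z_0\in\partial\cO$. For $\rho\le R$ and every $H<\infty$,
\[
\int\omega_\rho\,d\nu\les(\rho/R)^{1/2},\qquad\int\exp\Big(H\sum_{j\ge0}\gamma_{2^{-j}R}\Big)d\nu\le C_H .
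\]
\end{lemma}

\begin{proof}
A subscript $I$ denotes the mean over $I=I_\rho(t)$.

(i) By \eqref{smooth}, the function $t'\mapsto\operatorname{ess\,sup}_x\|A(x,t')-A_I(x)\|$ has mean and BMO norm $\les\|b\|_{L^2(I)}$ on $I$. The function $x'\mapsto\|A_I(x')-\fint_QA\|$ has mean and BMO norm $\les\|a_I\|_{L^d(B_\rho)}$ on $B_\rho$. Apply the John--Nirenberg inequality to both.

(ii) Compare $\hA(z')$ and $\hA(z'')$ through the time slice $t$. As $\hA$ is bounded, this gives $\gamma_\rho^2\les\min\{1,\rho(a_*+b_*)\}^{3/2}$, and the first bound follows. The integral is $\les h_0^{1/4}b_*^{3/2}+h_0^{-1/2}$ for every $h_0>0$. Take $h_0=b_*^{-2}$.

(iii) Let $B^j=B_{2^{-j}\rho}(x)$ and $s_j=2^{-j}\rho\fint_{B^j}a_I$. Comparing with $\hA_I$ gives $\gamma_{2^{-j}\rho}^2\les2^j\|b\|_{L^2(I)}+s_j$. Also $s_j\les\sum_{i\ge j}2^{(j-i)(d-1)}\|a_I\|_{L^d(B^i\setminus B^{i+1})}$, so $\sum s_j^d\les1$. Therefore
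\[
\sum_{j<k}\gamma_{2^{-j}\rho}\les2^k\|b\|_{L^2(I)}^{1/2}+k^{1-1/(2d)}.
\]
Fix $k$ large. The sum is then at most $\eta k$ for all sufficiently small $\rho$, uniformly in $z$. Split the scales into blocks of length $k$.

(iv) We have $\nu=\nu_1\otimes\nu_2$, where $\nu_1(B_\rho)\les(\rho/R)^{d-1}$ and $\nu_2(I_\rho)\le(\rho/R)^2$. By Fubini's theorem, $\int(\rho\av a{d,\rho})^dd\nu\les(\rho/R)^{d-1}$ and $\int(\rho\av b{2,\rho})^2d\nu\les(\rho/R)^2$. This gives the first bound. With (iii) and Chebyshev's inequality it implies
\[
\nu\Big\{\sum_{j\ge0}\gamma_{2^{-j}R}>\eta n+C_\eta+1\Big\}\le\nu\Big\{\sum_{j\ge n}\gamma_{2^{-j}R}>1\Big\}\les2^{-n/2}.
\]
Take $\eta=1/(4H)$.
\end{proof}

\begin{remark}\label{rem}\upshape
The hypothesis of \cite{Xu} is that $A\in W^{1/2,2}(0,T;L^\infty(\Omega;L^\infty))$ and $\|\nabla_xA\|\in L^{\infty,d}$. It implies \eqref{smooth} with $a=CM_1^x\|\nabla_xA\|$ and $b(t)^2=\int_0^T\|A(t)-A(t')\|_\infty^2|t-t'|^{-2}dt'$. Condition \eqref{smooth} also allows $C^{1/2}$ dependence on $t$. Neither condition forces $\hA\in\mathrm{VMO}_x$, although this is used in the proof of \cite[Lemma 4.2]{Xu}. Indeed, let $\psi\ge0$ be a bump function and take $A=1+\sum_k\theta_k(t)\psi((x-x_0)/r_k)$. Here $r_k\to0$, the functions $0\le\theta_k\le1$ have disjoint supports, $[\theta_k]_{W^{1/2,2}}\le2^{-k}$, and $\theta_k=1$ on an interval of length $r_k^2$. Parts (iii) and (iv) above replace the VMO property.
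\end{remark}

\subsection{The two-scale expansion}

Put $\he=20d\e$. For a field $\Xi\in L^2(\cO;\R^{m\times d})$ let
$\so(\Xi)=\osc_\he\Xi+\omega_\he\av\Xi{2,\he}$.

\begin{lemma}\label{L:two}
There are $\Theta$ and $G$, linear in $\Xi$, such that $\cT(\cB\Xi)=\Theta+\cT G$ and
\[
\e^{-1}\av\Theta{2+4/d,\e}+\av{\nabla\Theta}{\bar q,\e}\les\av\Xi{2,\he},\qquad\av G{2,\e}\les\so(\Xi).
\]
\end{lemma}

\begin{proof}
Fix $0\le\zeta\in C_c^\infty(Q_d(0))$ whose integer translates sum to $1$. For $k=(k',k_{d+1})\in\mathbb Z^{d+1}$ put $z_k=(\e k',\e^2k_{d+1})$, $\zeta_k=(\zeta(\cdot-k))^\e$ and $Q^k=Q_{d\e}(z_k)$. Call $k$ interior if $Q_{3d\e}(z_k)\subset\cO$. In that case let $A_k,\xi_k$ be the means of $A,\Xi$ over $Q^k$, and let $\mathsf C_k=\mathsf C(A_k,\xi_k)$. Otherwise let $\mathsf C_k=0$. Set
\[
\Phi_k=\e^2\zeta_k\phi_k^\e,\qquad\Sigma_k=\e\zeta_k\sigma_k^\e,\qquad\Theta_k=\dv\Phi_k,
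\]
and let $\Phi,\Sigma,\Theta$ be their sums. They vanish near $\partial\cO$. Define
\[
G=\cB\Xi+A^\e\nabla\Theta-\partial_t\Phi-\dv\Sigma .
\]
Since $\Sigma$ is skew, $\cP_\e\Theta=\dv(\cB\Xi-G)$. The bounds on $\Theta$ follow from \eqref{cell}. So does the bound $\av G{2,d\e}(z_k)\les\av\Xi{2,3d\e}(z_k)$. By \eqref{zero}, this suffices if $Q^k$ meets some $Q^l$ with $l$ not interior.

Otherwise, on $Q^k$ we have $\Phi-\e^2\phi_k^\e=\e^2\sum_l\zeta_l(\phi_l-\phi_k)^\e$, and similarly for $\Sigma$. Hence
\[
G=\cB(\Xi-\xi_k)+(A-A_k)^\e(\xi_k+(\nabla\chi_k)^\e)-(\hA-\widehat{A_k})\xi_k+O\Big(\sum_{Q^l\cap Q^k\ne\emptyset}|(\mathsf C_l-\mathsf C_k)^\e|\Big).
\]
Apply \eqref{cell}, H\"older's inequality and Lemma \ref{L:coef}(i).
\end{proof}

For the adjoint operator and a field $\Xi^*$, the same construction gives $\Theta^*=\dv\Phi^*$ and $G^*=\cB^*\Xi^*+A^{*\e}\nabla\Theta^*+\partial_t\Phi^*-\dv\Sigma^*$. Define
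\begin{align}
\fb(\Xi,\Xi^*)&=\iint\big(G\cdot\Xi^*+\Xi\cdot G^*-\cB\Xi\cdot\Xi^*\big)+\langle\cP_\e\Theta,\Theta^*\rangle\notag\\
&=\iint G\cdot(\Xi^*+\nabla\Theta^*)+\iint\Xi\cdot\big(\hA^*\nabla\Theta^*+\partial_t\Phi^*-\dv\Sigma^*\big).\label{form}
\end{align}
The next lemma says that $\fb/\e$ behaves like a differential operator of first order.

\begin{lemma}\label{L:form}
(i) $|\fb(\Xi,\Xi^*)|\les\min\big\{\iint\so(\Xi)\av{\Xi^*}{2,\he},\ \iint\av\Xi{2,\he}\,\so(\Xi^*)\big\}$.

(ii) There are bilinear forms $\mathsf c(B)$, bounded and Lipschitz in $B$, with the following property. Let $Y,Y^*\in L^2(\cO)$ be smooth and vanish in $\Gamma_{10\he}$. Suppose $|\nabla^j\partial_t^iY|\le\sN(z)\delta(z)^{-j-2i}$ on $Q_{\delta(z)/2}(z)$ for $z\in\cO$ and $j+2i\le3$, and likewise for $Y^*$ and $\sN^*$. Then
\[
\Big|\fb(Y,Y^*)-\e\iint\mathsf c(A)[\nabla Y,Y^*]\Big|\les\iint_{\cO\setminus\Gamma_\e}\big(\e^2\delta^{-2}+\omega_\he\big)\sN\sN^* .
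\]
\end{lemma}

\begin{proof}
By \eqref{form}, $\fb=\sum_k\fb_k$, where
\[
\fb_k=\iint\zeta_kG\cdot(\Xi^*+\nabla\Theta^*)+\iint\Xi\cdot\big(\hA^*\nabla\Theta_k^*+\partial_t\Phi_k^*-\dv\Sigma_k^*\big).
\]
The fields $\nabla\Theta_k^*$, $\partial_t\Phi_k^*$ and $\dv\Sigma_k^*$ are supported in $Q^k$. They have integral zero and $L^2$ mean $\les|\xi_k^*|$. So we may subtract constants from $\hA\Xi$ and $\Xi$ in the second integral. With Lemma \ref{L:two}, this gives the first bound in (i). The second follows from the symmetry of the definition of $\fb$.

For (ii), note that $\fb_k$ involves $A$ only on $Q_{3d\e}(z_k)$. Replace $A$ there by $A_k$. By \eqref{cell} and Lemma \ref{L:coef}(i), this changes $\fb_k(Y,Y^*)$ by $O(\e^{d+2}\omega_\he\sN\sN^*)$, evaluated at any point of $Q^k$. The new form vanishes when its first argument is constant. So we may replace $Y$ by $\nabla Y(z_k)(x-x_k)$ and $Y^*$ by $Y^*(z_k)$, with an error $O(\e^{d+4}\delta^{-2}\sN\sN^*)$. By scaling and invariance under lattice translations, the result is $\e^{d+3}\mathsf c(A_k)[\nabla Y(z_k),Y^*(z_k)]$, with $\mathsf c$ independent of $k$ and $\e$. It is bounded and Lipschitz by \eqref{cell}. Replacing this by $\e\iint\zeta_k\mathsf c(A)[\nabla Y,Y^*]$ causes errors of the same two sizes. Sum over $k$.
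\end{proof}

\section{Excess decay and boundary layers}

\subsection{One step of the iteration}\label{S:step}

We treat two geometries together. From now on $y$ denotes flattened coordinates.

In the \emph{interior case}, $\Psi$ is the identity, $L=1$, $E=\R^{d+1}$ and $\sQ_\rho(z)=Q_\rho(z)\subset\cO$. The class $\mathcal A$ consists of the affine functions of the space variable, and $\alpha=0$.

In the \emph{boundary case}, $\Omega$ is locally $\{x_d>\mathfrak g(x')\}$, with $\|\nabla\mathfrak g\|_{L^\infty(\R^{d-1})}\le\ell$. We use the Dahlberg--Kenig--Ne\v cas--Stein map $\Psi(y)=(y',y_d+\theta_{y_d}*\mathfrak g(y'))$, which leaves $t$ unchanged; see \cite{Da}. Here $\theta$ is an even mollifier whose support is so small that $\frac12\le\partial_d\Psi_d\le\frac32$. The map is $L$-bi-Lipschitz on $\R^d_+$, $|\nabla^2\Psi|\les1/y_d$, and
\begin{equation}\label{carl}
y_d|\nabla^2\Psi|^2dy\ \text{ is a Carleson measure of norm }\les\ell^2 .
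\end{equation}
Let $E=\{y_d=0\}\subset\R^{d+1}$, $\sQ_\rho(z)=Q_\rho(z)\cap\{y_d>0\}$ for $z\in E$, and $\mathcal A=\{y_d\xi:\xi\in\R^m\}$. Put $\alpha(z,\rho)^2=\fint_{\sQ_\rho(z)}y_d^2|\nabla^2\Psi|^2$. By the weighted Poincar\'e inequality \cite{BS}, the $L^2$ mean oscillation of $\nabla\Psi$ on $\sQ_\rho(z)$ is $\les\alpha$. The constants in this subsection depend on the chart only through $\max\{1,\ell\}$.

For $V\in L^1(\sQ_\rho(z))$ set
\[
N(z,\rho)=\frac1\rho\inf_c\fint_{\sQ_\rho(z)}|V-c|,\qquad\ex(z,\rho)=\frac1\rho\inf_{l\in\mathcal A}\fint_{\sQ_\rho(z)}|V-l|,
\]
where only $c=0$ is allowed in the boundary case. A \emph{test function} is a function $\psi$ on $\sQ_\rho(z)$, vanishing outside $Q_{\rho/4}(z)$, with
\[
\|\psi\|_\circ:=\rho\Big(\fint_{\sQ_\rho(z)}(|\nabla^2\psi|+|\partial_t\psi|)^{2d+4}\Big)^{1/(2d+4)}<\infty .
\]
It need not vanish on $\{y_d=0\}$. By embedding, $|\nabla\psi|+\rho^{1/2}[\nabla\psi]_{C^{1/2}}\les\|\psi\|_\circ$, in the parabolic metric. Below, $\bar\cP=\bar\jmath\,\partial_t-\dv\bar B\nabla$ has constant coefficients, with $\frac12\le\bar\jmath\le\frac32$ and fixed ellipticity bounds.

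\begin{lemma}\label{L:app}
Suppose $|\iint V\cdot\bar\cP^*\psi|\le\mathsf r\rho^{d+2}\|\psi\|_\circ$ for all test functions (in the boundary case, for those that vanish on $E$). Then, for $K\ge100$ and $z'\in E\cap Q_{\rho/40}(z)$,
\[
\ex(z',\rho/K)\le CK^{-1}\ex(z,\rho)+C_K\mathsf r .
\]
\end{lemma}

\begin{proof}
Rescale to $z=0$ and $\rho=1$. For $g\in L^{2d+4}(\sQ_1)$ let $Sg$ solve $\bar\cP^*Sg=g$ for $t<1$, with zero data at $t=1$. We solve in the whole space, or in the half-space with zero Dirichlet data. Fix $\zeta\in C_c^\infty(Q_{1/4})$ equal to $1$ on $Q_{1/8}$. By the $W^{2,1}_{2d+4}$ estimate for constant coefficients, the functional $g\mapsto\iint V\cdot\bar\cP^*(\zeta Sg)$ has norm $\les\mathsf r$. It is thus given by a function $W$ with $\|W\|_1\les\mathsf r$.

Taking $g=\bar\cP^*\psi$, we see that $H=V-W$ is a very weak solution of $\bar\cP H=0$ in $\sQ_{1/8}$. In the boundary case it has zero Dirichlet data. Such a solution is smooth up to $E$. Indeed, after mollifying in $(y',t)$, the equation gives smoothness in $y_d$, and the usual estimates pass to the limit. Apply these estimates to $H-l$ with $l\in\mathcal A$. They give $|\nabla^2H|+|\partial_tH|\les\ex(0,1)+\mathsf r$ on $\sQ_{1/16}$. The first-order spatial Taylor polynomial of $H$ at $z'$ lies in $\mathcal A$. Comparing $V$ with it proves the lemma.
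\end{proof}

We apply this to $V=v\circ\Psi$, where $v\in L^2(\R;H_0^1)$ satisfies one of the following in $\Psi(\sQ_\rho(z))$:
\begin{center}
(O) $\cP_\e v=0$, with $\rho\ge\e$;\qquad\qquad(H) $\cP_0v=f$.
\end{center}
Put
\[
\beta=(\e/\rho)^{1/2}+\gamma_{L\rho}(\Psi z)+\alpha(z,\rho),\qquad\mathsf f=\rho[f]_{L\rho}(\Psi z),\qquad e=\ex+\beta N+\mathsf f .
\]
In case (O), $f=0$. In case (H), the term $(\e/\rho)^{1/2}$ is omitted and $A^\e$ means $\hA$. For $\tilde\psi=\psi\circ\Psi^{-1}$ let
\[
\Lambda(\psi)=\iint_\cO\big(-v\cdot\partial_t\tilde\psi+A^\e\nabla v\cdot\nabla\tilde\psi-f\cdot\tilde\psi\big).
\]
In the interior case $\Lambda=0$. In the boundary case $\Lambda(\psi)$ depends only on $\psi|_E$. So $\Lambda$ is a distribution on $E$, the conormal derivative of $v$.

Fix an even smooth probability density $\varpi$ on $E$, supported in $Q_{1/40}$ and positive on $\overline{Q_{1/80}}$. A subscript $\rho$ denotes the mass-preserving parabolic dilation. For a large power of two $K$, put $\varphi=\varpi*\varpi_{1/K}*\varpi_{1/K^2}*\cdots$. This density is smooth, even and supported in $Q_{1/20}$. Let $X(\cdot,\rho)=\varphi_\rho*\nabla V$ in the interior case and $X(\cdot,\rho)=\varphi_\rho*\Lambda$ in the boundary case. Then
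\begin{equation}\label{mart}
X(\cdot,\rho)=\varpi_\rho*X(\cdot,\rho/K).
\end{equation}

\begin{lemma}\label{L:step}
We can fix $K$ so that the following holds. Let $z'\in E\cap Q_{\rho/40}(z)$. Evaluate primed quantities at $(z',\rho/K)$ and the others at $(z,\rho)$. Then
\[
e'\le\tfrac12e+C(\beta N+\mathsf f),\qquad|X'-X|\les e,\qquad N\les|X|+e\les N+\mathsf f .
\]
\end{lemma}

\begin{proof}
We first find $\bar\cP$ such that, for all test functions,
\begin{equation}\label{weak}
\Big|\Lambda(\psi)-\iint V\cdot\bar\cP^*\psi\Big|\les(\beta N+\mathsf f)\rho^{d+2}\|\psi\|_\circ .
\end{equation}
Let $\|\psi\|_\circ=1$. By \eqref{cacc}, $\nabla V$ has $L^2$ mean $\les N+\mathsf f$ on $\sQ_{\rho/2}$. The term containing $f$ is $\les\mathsf f\rho^{d+2}$.

In case (O) we replace $A^\e$ by $\hA$. If $\rho\les\e$, the error is acceptable because $\beta\gtrsim1$. Otherwise apply Lemma \ref{L:two}, for the adjoint, to $\Xi^*=\nabla\tilde\psi\one_\cO$. Testing the equation for $v$ with $\Theta^*$ gives $\iint\cB\nabla v\cdot\Xi^*=\iint\nabla v\cdot G^*$. We have $\osc_\he\Xi^*\les(\e/\rho)^{1/2}+\min\{1,\e/\delta\}$. With \eqref{om} this gives $\|G^*\|_2^2\les\e\rho^{d+1}$, as required.

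Next replace $\hA$ by its mean $\bar A$ over $\Psi(\sQ_\rho)$. This costs a factor $\gamma_{L\rho}$. Finally change variables, and replace $\nabla\Psi$ by its mean over $\sQ_\rho$. This costs a factor $\alpha$. For the term with $\partial_t\psi$, use H\"older's inequality with exponents $2$, $2+\frac4d$, $2d+4$ and \eqref{cacc}. An integration by parts gives \eqref{weak}.

Lemma \ref{L:app} now gives the first assertion, since $\beta'\le C_K\beta$, $N'\le C_KN$ and $\mathsf f'\le C_K\mathsf f$. Fix $K$ accordingly. Let $l\in\mathcal A$ attain $\ex(z,\rho)$, and let $\rho/K^2\le h\le\rho$. In the interior case, $|X(z',h)-\nabla l|\les\ex$ by integration by parts. In the boundary case write $l=y_d\xi_0$. Use \eqref{weak} with $\psi=\varphi_h(\cdot-z')\vartheta(y_d/\rho)\xi$, where $\vartheta$ is a cutoff with $\vartheta(0)=1$. Since $\iint l\cdot\bar\cP^*\psi=-\bar B_{dd}\xi_0\cdot\xi$, we get
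\begin{equation}\label{slope}
|X(z',h)+\bar B_{dd}\xi_0|\les e .
\end{equation}
The other assertions follow, because $\bar B_{dd}$ has a bounded inverse and $|\nabla l|\les N\les\ex+|\nabla l|$.
\end{proof}

\subsection{Large-scale estimates in $C^1$ cylinders}

\begin{theorem}\label{T:layer}
Let $\partial\Omega\in C^1$, $2\le P<\infty$ and $R_1<\infty$. If $v$ is a $\cP_\e$-solution in $Q_{2R}(z_0)$, $R\le R_1$ and $\e\le\rho\le R/4$, then
\[
\fint_{Q_R(z_0)}\Big(1+\frac R\rho\one_{\Gamma_\rho}\Big)\av{\nabla v}{2,\rho}^P\les\big(R^{-1}\av v{2,2R}(z_0)\big)^P .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: a supermartingale.} Work in either geometry, in case (O), and let $\mathsf B=|X|^2+H_0e^2$ with $H_0\ge1$. Let $z'-z$ be random with density $\varpi_\rho$. By \eqref{mart}, $X'-X$ has mean zero. Lemma \ref{L:step} gives $|X'-X|^2\le C_1e^2$ and
\[
\mathsf B'-\mathsf B\le2X\cdot(X'-X)+(C_1-H_0/2)e^2+C_1H_0\beta^2\mathsf B .
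\]
If $\mathsf B=0$ then $\mathsf B'=0$. Otherwise use $(\mathsf B'/\mathsf B)^P\le\exp(P(\mathsf B'-\mathsf B)/\mathsf B)$. Hoeffding's lemma gives
\[
\mathbb E\exp\big(2PX\cdot(X'-X)/\mathsf B\big)\le\exp(2P^2C_1e^2/\mathsf B).
\]
With $H_0=2C_1(1+2P)$ we obtain $\mathbb E\mathsf B'^P\le\exp(H\beta^2)\mathsf B^P$, where $H$ is independent of $\ell\le1$.

Start at $\mathsf z_0\in E$ and at a small scale $\rho_0$. Let $\rho_j=K^{-j}\rho_0$, and let the steps $\mathsf z_{j+1}-\mathsf z_j$ be independent with densities $\varpi_{\rho_j}$. If $\rho_n\ge\e$, iteration and the Cauchy--Schwarz inequality give
\begin{equation}\label{walk}
\mathbb EN(\mathsf z_n,\rho_n)^P\les N(\mathsf z_0,\rho_0)^P\Big(\mathbb E\exp\Big(H\sum_{j<n}\beta(\mathsf z_j,\rho_j)^2\Big)\Big)^{1/2}.
\end{equation}

\emph{Step 2: the last factor is bounded.} The limit $\mathsf z_\infty$ has density $\varphi_{\rho_0}(\cdot-\mathsf z_0)$, and $\beta(\mathsf z_j,\rho_j)\les\beta(\mathsf z_\infty,2\rho_j)$. We have $\sum_{j<n}\e/\rho_j\les1$. Since $\gamma^2\les\gamma$, the terms containing $\gamma$ are covered by Lemma \ref{L:coef}(iv). Finally, for $z=(x',0,t)$,
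\[
\sum_j\alpha(z,2\rho_j)^2\les\int\frac{y_d}{|y-(x',0)|^d}\;y_d|\nabla^2\Psi|^2\,dy ,
\]
where the integral is over the half-ball of radius $3\rho_0$ around the starting point. This is the Poisson balayage of a Carleson measure. By \eqref{carl}, its mean and its BMO norm are $\les\ell^2$; see \cite[Chapter VI, \S1]{Ga}. As $\partial\Omega\in C^1$, we can make $\ell$ as small as we wish by using small charts. The John--Nirenberg and H\"older inequalities then bound the last factor in \eqref{walk}.

For $n\ge1$, the law of $\mathsf z_n$ dominates a fixed multiple of the uniform law on $E\cap Q_{\rho_0/100}(\mathsf z_0)$. Hence
\[
\fint_{E\cap Q_{\rho_0/100}(\mathsf z_0)}N(\cdot,h)^P\les N(\mathsf z_0,\rho_0)^P\qquad(\e\le h\le\rho_0/K).
\]

\emph{Step 3.} By \eqref{cacc} we may assume $\rho\le R/100$. Let $\rho\le h\le R/100$. Step 2, \eqref{cacc} and a covering give
\begin{align*}
\fint_{Q_h(z)}\av{\nabla v}{2,\rho}^P&\les\big(h^{-1}\av v{1,4h}(z)\big)^P\quad\text{if }Q_{4h}(z)\subset\cO\cap Q_{2R}(z_0),\\
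\fint_{Q_{3R/2}(z_0)}\one_{\Gamma_{20h}}\big(h^{-1}\av v{1,4h}\big)^P&\les\frac hR\big(R^{-1}\av v{2,2R}(z_0)\big)^P .
\end{align*}
The second bound with $h=\rho$, and \eqref{cacc}, control the layer $\Gamma_{8\rho}$. The two bounds together control $\{8h\le\delta<16h\}$ with a factor $h/R$. These factors are summable over $h=2^j\rho\le R/100$. The first bound controls the remaining region.
\end{proof}

\begin{corollary}\label{C:hold}
Let $\partial\Omega\in C^1$. If $v$ is a $\cP_\e$-solution in $Q_R(z)$ and $\e\le\rho\le R\le R_1$, then
\[
\av v{2,\rho}(z)\les\min\{1,(\rho+\delta(z))/R\}^{1/2}\av v{2,R}(z).
\]
\end{corollary}

\begin{proof}
Theorem \ref{T:layer} with $P=2d+4$ and Poincar\'e's inequality give $\osc_hv(z)\les(h/R)^{1/2}\av v{2,R}(z)$ for $\e\le h\le R$. Sum over dyadic $h$ from $\rho$ to $\min\{R,4(\rho+\delta)\}$. If the last scale is less than $R$, use \eqref{zero} there.
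\end{proof}

Both results also apply to $\cP_0$, by taking $A=\hA$.

\subsection{The homogenized problem}

In this subsection and in Section \ref{S:base} we assume that
\begin{equation}\label{dom}
\text{either $\partial\Omega\in C^1$, or $\Omega$ is Lipschitz and \eqref{sym} holds.}
\end{equation}
We need an elliptic estimate that does not depend on a VMO modulus. For estimates of this kind in domains with small Lipschitz constant, see \cite{Lan}.

\begin{lemma}\label{L:ell}
For a.e.\ $t$ and all $w\in H_0^1(\Omega)$, $\|\nabla w\|_{p_0}\les\|\dv(\hA(\cdot,t)\nabla w)\|_{W^{-1,p_0}}$, uniformly in $t$.
\end{lemma}

\begin{proof}
Here $B$ denotes a small spatial ball and $\av F{\kappa,B}$ is the $L^\kappa$ mean over $B$. We use two known facts.

(a) There is $p_3>p_0$ such that $\av{\nabla w}{p_3,2B}\les\av{\nabla w}{2,3B}$ whenever $w\in H_0^1(\Omega)$ solves, in $3B\cap\Omega$, the homogeneous system whose coefficient is a mean of $\hA$. Under \eqref{sym} this constant coefficient may be replaced by its symmetric part. The inequality with exponent $p_0$ is then in \cite{GSS}, and Gehring's lemma improves the exponent. For $C^1$ domains it follows from Theorem \ref{T:layer} with constant $A$ and $\e\to0$.

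(b) (Shen's real-variable theorem \cite[Theorem 4.2.3]{Sh}.) Let $2<\kappa<\bar\kappa$, $F\in L^2(8B_0)$ and $g\in L^\kappa(8B_0)$. Suppose that, whenever $4B\subset8B_0$, we can write $F=F_1+F_2$ on $2B$ with
\[
\av{F_1}{\bar\kappa,2B}\le C_0(\av F{2,4B}+\av g{2,4B}),\qquad\av{F_2}{2,2B}\le\eta_0\av F{2,4B}+C_0\av g{2,4B}.
\]
If $\eta_0$ is small in terms of $d,\kappa,\bar\kappa,C_0$, then $\av F{\kappa,B_0}\les\av F{2,8B_0}+\av g{\kappa,8B_0}$.

Fix $p_0<p_1<p_2<p_3$. Let $w\in H_0^1(\Omega)$ solve $\dv(\hA(\cdot,t)\nabla w)=0$ in $10B_0\cap\Omega$, where $B_0$ has radius $R$. Put $s(B)=\operatorname{rad}(B)\fint_{3B}a$. Freeze the coefficient to its mean in $3B\cap\Omega$, and let $w_B$ be the solution there with the boundary values of $w$. By Meyers' estimate,
\begin{equation}\label{freeze}
\av{\nabla(w-w_B)}{2,3B}\les s(B)^{\theta_0}\av{\nabla w}{2,4B}\quad\text{for some }\theta_0>0.
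\end{equation}
With (a), this gives $\av{\nabla w}{2,\tau B}\les(\tau^{-d/p_3}+\tau^{-d/2}s(B)^{\theta_0})\av{\nabla w}{2,4B}$ for $\tau<1$. Along concentric dyadic balls $\sum s(B)^d\les1$, as in Lemma \ref{L:coef}(iii). So, for a fixed small dyadic $\tau$, all but a bounded number of steps lose at most the factor $(4/\tau)^{d/p_2}$. Therefore
\begin{equation}\label{morrey}
\av{\nabla w}{2,B_\rho(x)}\les(R/\rho)^{d/p_2}\av{\nabla w}{2,10B_0}\qquad(x\in B_0,\ \rho\le8R).
\end{equation}

By (a), (b) and \eqref{freeze}, there is $\eta>0$ such that $\av{\nabla w}{p_1,B}\les\av{\nabla w}{2,8B}$ whenever $\int_{8B}a^d\le\eta$. For $x\in B_0$ take the least $j\ge0$ for which $B_{2^{-j}R}(x)$ satisfies this smallness condition. The points with a given $j$ are covered by a bounded number of these balls. Indeed, for $j\ge1$, the $16$-fold dilates of a maximal separated family have bounded overlap, and each carries mass greater than $\eta$. Hence \eqref{morrey} gives
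\[
\av{\nabla w}{p_1,B_0}^{p_1}\les\sum_j2^{-jd(1-p_1/p_2)}\av{\nabla w}{2,10B_0}^{p_1}\les\av{\nabla w}{2,10B_0}^{p_1}.
\]
Finally let $\dv(\hA\nabla w)=\dv g$. Apply (b) with $(\kappa,\bar\kappa)=(p_0,p_1)$, taking for $F_2$ the gradient of the solution of this equation in $H_0^1(4B\cap\Omega)$.
\end{proof}

\begin{lemma}\label{L:time}
Let $u=\cP_0^{-1}f$ with $\|f\|_{2,q_0}\le1$. Then
\[
\||\partial_t|^{3/4}u\|_2+\||\partial_t|^{1/4}\nabla u\|_2+\|\nabla u\|_{4,2}+\|\nabla u\|_{2,p_0}\les1 .
\]
Moreover, $\mathsf r_\rho:=\gamma_\rho\av{\nabla u}{1,\rho}+\rho[f]_\rho$ satisfies $\sum_{\rho\in2^{\mathbb Z}}\rho^{-1}\|\mathsf r_\rho\|_2^2\les1$.
\end{lemma}

\begin{proof}
We use a commutator argument, as in \cite{DZ}. Let $\varkappa_n$ be the eigenvalues of the Dirichlet Laplacian. Let $\hat u_n(\tau)$ be the Fourier transforms in $t$ of the coefficients of $u$ in an eigenbasis. The space $\mathcal H=[L^2,H_0^1]_{1/2}$ consists of the $H^{1/2}(\R^d)$ functions supported in $\overline\Omega$. Thus $W_0^{1,q_0}\subset\mathcal H\subset L^{p_0}$, and $L^{q_0}\subset\mathcal H^*\subset W^{-1,p_0}$.

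Let $\|u\|_{\mathbb V}^2=\sum_n\int(|\tau|+\varkappa_n)|\hat u_n|^2d\tau$. Kaplan's estimate \cite{Ka} states that $\|u\|_{\mathbb V}\les\|\cP_0u\|_{\mathbb V^*}$, for any bounded elliptic coefficient. Apply it to $\Delta_hu=u(\cdot,t+h)-u$, and integrate against $|h|^{-3/2}dh$. Since $|\tau|^{1/2}(|\tau|+\varkappa_n)^{-1}\le\varkappa_n^{-1/2}$, Lemma \ref{L:coef}(ii) gives
\[
\mathcal Y^2:=\int\|\Delta_hu\|_{\mathbb V}^2\frac{dh}{|h|^{3/2}}\les\|f\|_{L^2(\R;\mathcal H^*)}^2+\int b_*(t)\|\nabla u(t)\|_2^2\,dt .
\]
The quantity $\mathcal Y$ controls the first two norms in the lemma, and the third by Sobolev's inequality in $t$. The last integral is at most $\|b_*\one_{b_*>H}\|_2\|\nabla u\|_{4,2}^2+H\|\nabla u\|_2^2$. For large $H$ we can absorb the first term, and get $\mathcal Y\les1$. To know that $\mathcal Y<\infty$, first mollify $\hA$ in $t$. This replaces $b_*$ by its mollification, so the bound is uniform and passes to the limit.

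Let $g=\dv(\hA\nabla u)=\partial_tu-f$. The same bounds, applied to $\Delta_h(\hA\nabla u)$, give $\sum_n\int|\tau|^{1/2}\varkappa_n^{-1}|\hat g_n|^2d\tau\les1$. Use this where $|\tau|>\varkappa_n$, and use $\hat g_n=i\tau\hat u_n-\hat f_n$ elsewhere. We find $\sum_n\int\varkappa_n^{-1/2}|\hat g_n|^2d\tau\les1$, that is, $g$ is bounded in $L^2(\R;\mathcal H^*)$. Lemma \ref{L:ell} gives $\|\nabla u\|_{2,p_0}\les1$.

By Lemma \ref{L:coef}(ii), the first part of $\mathsf r_\rho$ contributes at most $C\iint(a_*+b_*)(M_1\nabla u)^2\les1$ to the sum. Here we used $\frac1d+\frac2{p_0}=1$. The second part contributes at most a constant times
\[
\iint\sum_\rho\rho\min\{M^x_{q_1}f,\rho^{-d/q_0}\|f(t)\|_{q_0}\}^2\les\iint(M^x_{q_1}f)^{q_0}\|f(t)\|_{q_0}^{2-q_0}\les1.\qedhere
\]
\end{proof}

For a smooth $\vartheta(x)$ we have $\|\cP_0(\vartheta u)\|_{2,q_0}\les\|f\|_{2,q_0}$. So we may localize $u$ by a fixed partition of unity.

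\begin{lemma}\label{L:bdry}
Let $u$ be as in Lemma \ref{L:time}, with spatial support in a sufficiently small ball centered on $\partial\Omega$. Use the boundary case (H) of Section \ref{S:step} with $v=u$. Let a subscript $j$ refer to the scale $\rho_j=K^{-j}\rho_0$, where $\rho_0$ is small and fixed. Then
\[
\|\Lambda\|_{L^2(E)}^2+\big\|\sup_jN_j\big\|_{L^2(E)}^2+\sum_j\|e_j\|_{L^2(E)}^2\les1 .
\]
Consequently $\|\nabla u\one_{\Gamma_\rho}\|_2^2\les\rho$ for all $\rho>0$, also without the condition on the support.
\end{lemma}

\begin{proof}
Let $\bar N_n=\max_{j\le n}N_j$ and $S_n=\sum_{j\le n}\|e_j\|_2^2$. Poincar\'e's inequality in $y_d$ gives $N_j\les\av{\nabla u}{1,L\rho_j}\circ\Psi$. So the terms $\gamma N+\mathsf f$ are square summable in $L^2(E)$, by Lemma \ref{L:time}. Lemma \ref{L:step}, \eqref{carl} and Carleson's embedding theorem then give
\begin{equation}\label{SN}
S_n\le C'+C\ell^2\|\bar N_n\|_2^2 .
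\end{equation}
Here and below $C$ is independent of $\ell\le1$, while $C'$ may depend on the chart.

Suppose $\partial\Omega\in C^1$. By \eqref{mart} and Lemma \ref{L:step}, $\|X_{j+1}\|_2^2-\|X_j\|_2^2\le C\|e_j\|_2^2$. For $j\le n$, $|X_j|$ is bounded by a constant times the maximal function of $X_n$ on $E$. As $N_j\les|X_j|+e_j$, we get $\|X_n\|_2^2+\|\bar N_n\|_2^2\le C'+CS_n$. For small $\ell$, \eqref{SN} now bounds all three quantities. Since $X_n\to\Lambda$ in distributions, $\Lambda\in L^2(E)$.

Suppose instead that \eqref{sym} holds. We use translations, following Savar\'e \cite{Sa}. Let $S=\frac12(\hA+\hA^*)$. Then $\hA-S$ is skew in its spatial indices, so $|\dv((\hA-S)\nabla u)|\les a|\nabla u|$. Hence $\partial_tu-\dv(S\nabla u)=\tilde f$ with $\|\tilde f\|_{2,q_0}\les1$. For small $h>0$, the translate $u^h=u(x',x_d-h,t)$ lies in $\mathbb V$. With $w=u^h-u$,
\[
\iint S\nabla w\cdot\nabla w=\iint\big(S(x',x_d+h,t)-S\big)\nabla u\cdot\nabla u-2\iint\tilde f\cdot w+2\langle\partial_tu,w\rangle .
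\]
The three terms are bounded by $Ch\|\nabla u\|_{2,p_0}^2$, $Ch\|\nabla u\|_{2,p_0}$ and $2h\||\partial_t|^{3/4}u\|_2\||\partial_t|^{1/4}\nabla u\|_2$. Since $u^h=0$ where $x_d<\mathfrak g(x')+h$, we get $\|\nabla u\one_{\Gamma_h}\|_2^2\les h$. Test $\Lambda$ with $\psi_0(y',t)\vartheta(y_d/h)$ and let $h\to0$. This shows $\|\Lambda\|_2\les1$.

Now fix $z\in E$ and put $n(\rho)=\rho^{-1}\av u{1,\rho}(\Psi z)$. Let $M\Lambda$ be the maximal function on $E$. Apply the interior case of Lemma \ref{L:app} to the zero extension of $u$ on the full cylinder $Q_\rho(\Psi z)$, with the mean of $\hA$ as coefficient. By \eqref{cacc}, its hypothesis holds with $\mathsf r\les\gamma_\rho n(\rho)+\rho[f]_\rho+M\Lambda(z)$. As $u$ vanishes on a fixed fraction of each such cylinder, $n$ is comparable to the excess over affine functions. Thus, for a large power of two $K_1$,
\[
n(\rho/K_1)\le\tfrac12(1+C\gamma_\rho)n(\rho)+C\big(\rho[f]_\rho+M\Lambda(z)\big).
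\]
By Lemma \ref{L:coef}(iii), a product of $k$ consecutive factors $\frac12(1+C\gamma_\rho)$ is $\les(3/4)^k$. With Lemma \ref{L:time}, it follows that $\sup_\rho n(\rho)$ is bounded in $L^2(E)$. Then \eqref{SN} completes this case.

The last assertion follows from \eqref{cacc} and a partition of unity.
\end{proof}

\section{Convergence rates}

\subsection{Removing the logarithm}\label{S:base}

\begin{lemma}\label{L:key}
Assume \eqref{dom}. Let $u=\cP_0^{-1}f$ and $v=(\cP_0^*)^{-1}f^*$, with $\|f\|_{2,q_0},\|f^*\|_{2,q_0}\le1$. Then
\[
\|\so(\nabla u)\|_2+\|\so(\nabla v)\|_2\les\e^{1/2},\qquad|\fb(\nabla u,\nabla v)|\les\e .
\]
\end{lemma}

\begin{proof}
For $\e\gtrsim1$ this is the energy estimate, so let $\e$ be small. The form $\fb$ is local at scale $\e$, and $\so$ is subadditive. We may therefore assume that $u$ and $v$ are supported in the same small ball. We treat a boundary ball. For an interior ball, take $Y=Y^*=0$ below. We identify functions with their pullbacks under $\Psi$, and write $h=y_d\approx\delta$.

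\emph{Step 1: a model for $\nabla u$.} Regard $X=\varphi_h*\Lambda$ as a function on the half-space. Let $\mathsf n=\theta_h*\nabla\mathfrak g$ and $\nu=(-\mathsf n,1)$. Let $\tilde A$ and $\tilde{\mathsf c}$ be the mollifications of $\hA$ and $\mathsf c(A)$ at the parabolic scale $h/2$. Put
\[
Y_0=\mathsf F(\mathsf n,\tilde A)X:=-\big((\tilde A_{ij}\nu_i\nu_j)^{-1}X\big)\otimes\nu,\qquad Y=\vartheta(h)Y_0,\qquad Z=\nabla u-Y .
\]
Here $\vartheta$ is supported in $[C\e,\rho_1]$, equals $1$ on $[2C\e,\rho_1/2]$, and satisfies $|\vartheta^{(k)}|\les h^{-k}$. We take $C$ so large that $Y=0$ in $\Gamma_{10\he}$. We claim that
\begin{equation}\label{hardy}
\iint|Z|^2(\delta+\e)^{-1}\les1 .
\end{equation}

Fix $z\in E$ and $\rho=\rho_j$, and use the notation of the proof of Lemma \ref{L:step}. The mean of $\nabla\Psi_d$ over $\sQ_\rho(z)$ is $(\bar{\mathsf n},\bar\jmath)$. With $\bar\nu=(-\bar{\mathsf n},1)$ we have $\bar B_{dd}=\bar\jmath^{-1}\bar A_{ik}\bar\nu_i\bar\nu_k$. By Poincar\'e's inequality, $\Psi$ differs from an affine map by $O(\alpha\rho)$ in the mean. Hence $u$ differs by $O(\rho e)$ in the mean from an affine function $l(x)$ with $\nabla l=\bar\jmath^{-1}\xi_0\otimes\bar\nu$. Moreover $\cP_0(u-l)=f+\dv((\hA-\bar A)\nabla l)$. By \eqref{cacc}, $\nabla u-\nabla l$ has $L^2$ mean $\les e$ on $\sQ_{\rho/40}(z)\cap\{h>\rho/K^2\}$. By \eqref{slope}, so does $Y_0-\nabla l$. Integrate in $z$ and sum in $j$. Lemma \ref{L:bdry} gives $\iint_{h<\rho_1}|\nabla u-Y_0|^2/h\les1$. Where $\vartheta\ne1$, use $\|X(\cdot,h)\|_2\les1$ and the last assertion of Lemma \ref{L:bdry}. This proves \eqref{hardy}.

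\emph{Step 2: square functions.} Differentiating the kernels gives
\begin{equation}\label{normal}
\partial_hX=\nabla'\cdot X^{(1)}+h\,\partial_tX^{(2)},\qquad\partial_h\mathsf n=\nabla'\cdot\mathsf n^{(1)},
\end{equation}
where $X^{(1)}=-(y'\varphi)_h*\Lambda$, $X^{(2)}=-2(t\varphi)_h*\Lambda$ and $\mathsf n^{(1)}=-(y'\theta)_h*\nabla\mathfrak g$. These three kernels have integral zero, because $\varphi$ and $\theta$ are even.

Let $\sN$ be the mean of $|\Lambda|$ over $E\cap Q_{Ch}(y',0,t)$. Let $g^+$ denote the supremum of $g$ over a Whitney region of fixed large size. For $h\les1$ put
\begin{align*}
\varsigma&=\big(h|\nabla^2\Psi|+|\mathsf n^{(1)}|+h|\vartheta'|\big)^++\omega_{Ch},\\
\sS&=\big(h|\nabla X|+h^2|\partial_tX|+|X^{(1)}|+|X^{(2)}|\big)^++\varsigma\sN .
\end{align*}
The densities $\omega_{Ch}/h$ and $\varsigma^2/h$ define Carleson measures. This follows from Lemma \ref{L:coef}(iv), and from the Littlewood--Paley estimate for $\nabla\mathfrak g\in L^\infty$. Plancherel's theorem and Carleson's embedding theorem therefore give
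\begin{equation}\label{sq}
\iint\frac{\sS^2}h+\iint\Big(\frac{\omega_{Ch}}h+|\vartheta'|+\frac\e{(h+\e)^2}\Big)\sN^2\les\|\Lambda\|_2^2\les1 .
\end{equation}
(The suprema are handled by Sobolev's inequality, since the derivatives of the kernels also have integral zero.) The field $Y$ satisfies the hypothesis of Lemma \ref{L:form}(ii) with $C\sN$, and $\delta|\nabla Y|+\delta^2|\partial_tY|\les\sS(z)$ on $Q_{\delta/2}(z)$. With \eqref{om} and \eqref{sq} we obtain
\begin{equation}\label{oY}
\|(\delta+\e)^{1/2}\so(Y)\|_2\les\e .
\end{equation}

\emph{Step 3: $Z$ has half a derivative.} Let $Q_\rho(z)\subset\cO$, and use the interior case (H). By \eqref{poin}, $N\les\av{\nabla u}{1,\rho}+\mathsf f$ and $\ex\les\osc_\rho\nabla u+\mathsf r_\rho$. Apply \eqref{weak} and Lemma \ref{L:app} with a large power of two $K_1$. Then apply \eqref{cacc} to $u$ minus its best affine approximation. With $\rho'=\rho/(2K_1)$ this gives
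\[
\osc_{\rho'}\nabla u\le CK_1^{-1}\osc_\rho\nabla u+C_{K_1}\mathsf r_\rho .
\]
Where $\delta>2\rho$ we have $\osc_\rho Y\les\rho\sS/\delta$. Hence $E_\rho:=\rho^{-1/2}\|\osc_\rho Z\|_2$ satisfies
\[
E_{\rho'}\le CK_1^{-1/2}E_\rho+C_{K_1}\rho^{-1/2}\big(\|\mathsf r_\rho\|_2+\|\one_{\delta>2\rho}\,\rho\sS/\delta\|_2+\|Z\one_{\Gamma_{3\rho}}\|_2\big).
\]
The last term is square summable over dyadic $\rho\ge\e$, by Lemma \ref{L:time}, \eqref{sq} and \eqref{hardy}. Also $E_\rho\les\rho^{-1/2}$. For large $K_1$ we conclude that $\sum_{\rho=2^j\e,\,j\ge0}E_\rho^2\les1$.

Let $Z_\rho$ be the mollification of $Z\one_{\delta>2\rho}$ at scale $\rho$. It is supported in $\cO$ and vanishes for $\rho\ge1$. Write $Z=\sum_{\rho=2^j\e}W_\rho$, where $W_\e=Z-Z_{2\e}$ and $W_\rho=Z_\rho-Z_{2\rho}$ for $\rho>\e$. For $\rho>\e$, \eqref{zero} gives
\[
|W_\rho|+\rho|\nabla W_\rho|+\rho^2|\partial_tW_\rho|\les\osc_{C\rho}Z(z)\quad\text{on }Q_{20d\rho}(z).
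\]
Using \eqref{om}, we get, for all $\rho=2^j\e$ with $j\ge0$,
\begin{equation}\label{LP}
\|W_\rho\|_2\les\rho^{1/2}E_{C\rho},\qquad\|\so(W_\rho)\|_2\les\e\rho^{-1/2}E_{C\rho}.
\end{equation}
Together with \eqref{oY}, this proves $\|\so(\nabla u)\|_2\les\e^{1/2}$. The same arguments apply to $\nabla v=Y^*+Z^*$.

\emph{Step 4: the terms containing $Z$ or $Z^*$.} Use Lemma \ref{L:form}(i), placing $\so$ on the piece of larger scale. By \eqref{LP},
\[
|\fb(W_\rho,W^*_{\tilde\rho})|\les\e\min\{\rho/\tilde\rho,\tilde\rho/\rho\}^{1/2}E_{C\rho}E^*_{C\tilde\rho}.
\]
Schur's test gives $|\fb(Z,Z^*)|\les\e$. Lemma \ref{L:form}(i), \eqref{hardy} and \eqref{oY} give $|\fb(Y,Z^*)|+|\fb(Z,Y^*)|\les\e$.

\emph{Step 5: the term $\fb(Y,Y^*)$.} By Lemma \ref{L:form}(ii), \eqref{om} and \eqref{sq}, it remains to bound $\iint\mathsf c(A)[\nabla Y,Y^*]$. Replacing $\mathsf c(A)$ by $\tilde{\mathsf c}$ costs $\iint\omega_{Ch}\sN\sN^*/h\les1$. In flattened coordinates the integral becomes $\sum_i\iint\partial_{y_i}Y\cdot T_i$. Here $T_i$ is $Y^*$ multiplied by a smooth function of $(\nabla\Psi,\tilde{\mathsf c})$. Thus
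\[
|T_i|\les\sN^*,\qquad h|\nabla T_i|+h^2|\partial_tT_i|\les\sS^* .
\]
For $i<d$, insert $1=\partial_hh$ and integrate by parts in $h$ and then in $y_i$. This gives
\[
\Big|\iint\partial_{y_i}Y\cdot T_i\Big|=\Big|\iint h\,(\partial_hY\cdot\partial_{y_i}T_i-\partial_{y_i}Y\cdot\partial_hT_i)\Big|\les\iint\frac{\sS\sS^*}h\les1 .
\]
For $i=d$ we have
\[
\partial_hY=\vartheta\mathsf F\,\partial_hX+\vartheta(\partial_{\mathsf n}\mathsf F\cdot\partial_h\mathsf n)X+O\big((\omega_{Ch}/h+|\vartheta'|)\sN\big).
\]
The last term is covered by \eqref{sq}. In the first two, insert \eqref{normal} and integrate by parts in $y'$ and $t$. The new integrands are bounded by $C\sS\sS^*/h$ and $C\varsigma(\sS\sN^*+\sN\sS^*)/h\les\sS\sS^*/h$. So \eqref{sq} applies again.
\end{proof}

\begin{theorem}\label{T:base}
If \eqref{dom} holds, then $\|\cE f\|_{2,p_0}\les\e\|f\|_{2,q_0}$ on $\cO$.
\end{theorem}

\begin{proof}
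Take $f,f^*,u,v$ as in Lemma \ref{L:key}, and apply Lemma \ref{L:two} to $\nabla u$ and $\nabla v$. Then $\cE f=\Theta+\cT G$ and
\begin{equation}\label{dual}
v_\e:=(\cP_\e^*)^{-1}f^*=v+\Theta^*+\cT^*G^*,\qquad\|G\|_2+\|\nabla\cT^*G^*\|_2\les\e^{1/2}.
\end{equation}
We have $\iint\cT G\cdot f^*=-\iint G\cdot\nabla v_\e$. For $\Xi=\nabla u$, the last integral in \eqref{form} equals $\iint f\cdot\Theta^*$. Therefore
\[
\iint\cE f\cdot f^*=\iint\Theta\cdot f^*+\iint f\cdot\Theta^*-\iint G\cdot\nabla\cT^*G^*-\fb(\nabla u,\nabla v).
\]
Since $p_0\le2+\frac4d$, the first term is at most $\iint\av\Theta{p_0,\e}\av{f^*}{q_0,\e}\les\e\|\nabla u\|_{2,p_0}\les\e$. The second is similar. The last two are $O(\e)$ by \eqref{dual} and Lemma \ref{L:key}.
\end{proof}

\subsection{Boundary and initial data}

Fix admissible exponents. We define local norms $f^\flat$ and $w^\sharp$ in two regimes.
\begin{itemize}
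\item \emph{Energy regime}, when \eqref{range} holds. Put $r_1=\min\{r,q\}$. Let $f^\flat(z)$ be the normalized $L^{r_1,q}$ norm of $f$ on $Q_{2\he}(z)$. Let $w^\sharp(z)$ be the left side of \eqref{cacc} with $\rho=\e$.
\item \emph{Scalar regime}, when $m=1$ and \eqref{range} fails. Let $f^\flat=\av f{1,2\he}$ and $w^\sharp(z)=\sup_{Q_\e(z)}|w|$.
\end{itemize}
In both regimes,
\begin{equation}\label{local}
\|f^\flat\|_{r,q}\les\|f\|_{r,q},\qquad\|w\|_{s,p}\les\|w^\sharp\|_{s,p},\qquad\av{fw}{1,\e}\les f^\flat w^\sharp .
\end{equation}
This is clear in the scalar regime. In the energy regime put $s_1=\max\{s,p\}$. Then \eqref{range} gives $\frac2{s_1}+\frac dp\ge\frac d2$ and $\frac2{r_1'}+\frac d{q'}\ge\frac d2$. So $w^\sharp$ controls the normalized $L^{s_1,p}$ and $L^{r_1',q'}$ norms on $Q_\e$. Now \eqref{local} follows from H\"older's inequality and from Minkowski's inequality, which applies because $r_1\le r,q$ and $s_1\ge s,p$. To bound $w$ on $\Omega_T$ we need $w^\sharp$ only on the $\e$-neighborhood of $\Omega_T$. For a solution in $Q_{2\e}$ we have $w^\sharp\les\av w{2,2\e}$, by \eqref{cacc} or by the De Giorgi--Nash theorem.

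Subtract a constant from $U$. Use Stein's extension in $x$, reflection in $t$ and a cutoff. We may then assume that $U$ is defined on $\R^{d+1}$, with support in a fixed compact set and $\|D\|_{r,q}\les\cD(U)$. Let $\mathcal J=(0,T)$. We also allow $\mathcal J=\R$ when $U$ is smooth. Put
\[
\Xi=\one_{\Omega\times\mathcal J}\fint_{Q_\e(\cdot)}\nabla U,\qquad\Xi'=\one_{\Omega\times\mathcal J}\nabla U-\Xi .
\]
Lemma \ref{L:two}, applied to $\Xi$, gives
\[
\mathcal RU:=\cT(\cB\nabla U\one_{\Omega\times\mathcal J})=\Theta+\cT F,\qquad F=G+\cB\Xi'.
\]
Let $\sU=\av{\nabla U}{1,2\he}$ and $\mathsf H=D^\flat+(a_\e+b_\e)\sU$, where
\[
a_\e=\av a{d,\he},\qquad b_\e=\av b{2,\he}+\e^{-1}\one_{\{\operatorname{dist}(t,\partial\mathcal J)<\he^2\}}.
\]
Note that $\|a_\e\|_{\infty,d}+\|b_\e\|_{L^2(\R)}\les1$, so the temporal layers need no separate treatment. By \eqref{sob} and Lemma \ref{L:two},
\begin{equation}\label{G}
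\av G{2,\e}\les\e\mathsf H+\one_{\Gamma_\he}\sU,\qquad\av G{2,\e}+\av\Xi{2,\e}+\e^{-1}\av\Theta{2+4/d,\e}\les\sU .
\end{equation}
In the energy regime we also have
\begin{equation}\label{high}
\av{\Xi'}{2,\e}(z)\les\e\inf_{Q_\e(z)}D^\flat .
\end{equation}
Indeed, \eqref{range} allows us to choose $\tilde r\le r_1$ and $\tilde q\le q$ with $(\tilde r,\tilde q;2,2)$ admissible. Then use \eqref{sob}, and apply Lemma \ref{L:pot} to $D\one_{Q_{3\e}(z)}$.

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
We are in the energy regime. Let $\cD(U)=1$, and put
\[
\|g\|_\bullet=\|g\|_{2,p_0}+\|g\|_{4,2}+\e^{-1/2}\|g\one_{\Gamma_{3\he}}\|_2 .
\]
Lemma \ref{L:pot}, and \eqref{trace} applied to $|\nabla U|^2$, give $\|\nabla U\|_\bullet\les1$. By \eqref{G}, \eqref{high} and H\"older's inequality,
\[
\iint\av F{2,\e}\av g{2,2\he}\les\e\|g\|_\bullet\quad\text{for every }g.
\]
Taking $g=\nabla U$ gives $\|F\|_2^2\les\e$. Let $f^*,v,v_\e$ be as in \eqref{dual}. Then $\|\nabla v\|_\bullet\les1$, by Lemmas \ref{L:time} and \ref{L:bdry}. Hence
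\[
\Big|\iint\cT F\cdot f^*\Big|=\Big|\iint F\cdot\nabla v_\e\Big|\les\iint\av F{2,\e}\av{\nabla v}{2,2\he}+\e^{1/2}\|F\|_2\les\e .
\]
As before, $|\iint\Theta\cdot f^*|\les\e$. Thus $\|\mathcal RU\|_{2,p_0}\les\e\cD(U)$. Also $\|\cP_0U\|_{2,q_0}\les\cD(U)$. The first estimate in \eqref{main} follows from \eqref{split} and Theorem \ref{T:base}. For the second, take $U=u_0$ in \eqref{split}.
\end{proof}

\subsection{The full range of exponents}

Now let $\partial\Omega\in C^1$. Fix $\kappa\in(1,2)$ close to $1$, and put $\Pi=M_\kappa\nabla U+\cI_\kappa(D+\mathsf H)$. All points and supports below lie in a fixed bounded set.

\begin{lemma}\label{L:U}
We have $\av{\mathcal RU}{2,\e}\les\e\Pi+\e\av{\nabla U\one_{\Omega\times\mathcal J}}{2,20\he}$. For $\mathcal J=(0,T)$ we also have $\|\mathcal RU\|_{L^{s,p}(\Omega_T)}\les\e\cD(U)$.
\end{lemma}

\begin{proof}
\emph{Step 1: annuli.} Fix $z$, and let $\mathsf A_\rho=Q_\rho(z)\setminus Q_{\rho/2}(z)$. For $F_1\in L^2$, the function $w=\cT(F_1\one_{\mathsf A_\rho})$ is a solution in $Q_{\rho/2}(z)$. Take $g$ supported in $Q_{\rho/4}(z)$, with $L^2$ mean $1$ there, such that $\av w{2,\rho/4}(z)=\fint_{Q_{\rho/4}(z)}w\cdot g$. Let $v=\rho^{-1}(\cP_\e^*)^{-1}g$. By duality and \eqref{energy},
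\begin{equation}\label{ann}
\av w{2,\rho/4}(z)\les\rho^{-d-1}\iint_{\mathsf A_\rho}|F_1||\nabla v|,\qquad\rho^{-1}\av v{2,2\rho}(z)+\av{\nabla v}{2,2\rho}(z)\les1 .
\end{equation}

\emph{Step 2: the far part.} For an adjoint solution $v$ in $Q_\he(z')$, we claim that at $z'$
\begin{equation}\label{pair}
\av{|F||\nabla v|}{1,\e}\les(\e\mathsf H+\one_{\Gamma_\he}\sU)\av{\nabla v}{2,\he}.
\end{equation}
In the energy regime this follows from \eqref{G} and \eqref{high}. If $m=1$, the De Giorgi--Nash theorem, which holds up to the boundary, gives $\theta_1>0$ such that $\av{\nabla v}{2,h}\les(R/h)^{1-\theta_1}\av{\nabla v}{2,2R}$ for solutions in $Q_{2R}$ and $h\le R$. By Fubini's theorem, solutions in $Q_{8R}$ therefore satisfy
\begin{equation}\label{dgn}
\fint_{Q_R}|\nabla v|\int_0^{2R}\av D{1,h}\,dh\les R\av D{1,3R}\av{\nabla v}{2,8R}.
\end{equation}
With $R=\e$, \eqref{sob} and \eqref{G}, this proves \eqref{pair} in the scalar regime.

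Let $\rho_0=20\he$, $Q=Q_{\rho_0}(z)$, and $\rho=2^j\rho_0$ with $j\ge1$. Use \eqref{ann} with $F_1=F$, then \eqref{pair} and H\"older's inequality. Apply Theorem \ref{T:layer} with $P=\kappa'$ on cylinders of radius $\rho/10$ covering the $\e$-neighborhood of $\mathsf A_\rho$. We obtain
\[
\av{\cT(F\one_{\mathsf A_\rho})}{2,\rho/4}(z)\les\e\rho\av{\mathsf H}{\kappa,2\rho}(z)+\rho(\e/\rho)^{1/\kappa'}\av{\one_{\Gamma_\he}\sU}{\kappa,2\rho}(z).
\]
The last term vanishes unless $\delta(z)\le3\rho$. By \eqref{trace}, applied to a cutoff times $|\nabla U|^\kappa$, it is at most
\[
C\e\big(\av{\nabla U}{\kappa,4\rho}+\rho\av D{\kappa,4\rho}\big)(z)\les\e\Pi(z).
\]
Corollary \ref{C:hold} lets us pass to scale $2\e$ and sum in $j$. Its factor $((\e+\delta)/\rho)^{1/2}$ makes the boundary terms summable. Hence $\av{\cT(F\one_{Q^c})}{2,2\e}(z)\les\e\Pi(z)$.

Split $\mathcal RU=w_{\rm near}+w_{\rm far}$, where $w_{\rm near}=\cT(\cB\nabla U\one_{Q\cap(\Omega\times\mathcal J)})$. Then
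\[
w_{\rm far}=\Theta+\cT(F\one_{Q^c})+\cT((G-\cB\Xi)\one_Q)
\]
is a solution in $Q$. By \eqref{G} and \eqref{energy}, $w_{\rm far}^\sharp(z)\les\av{w_{\rm far}}{2,2\e}(z)\les\e\Pi(z)$. Applying \eqref{energy} to $w_{\rm near}$ gives the first assertion.

\emph{Step 3: the near part.} In the energy regime, \eqref{energy} and \eqref{high} give $w_{\rm near}^\sharp(z)\les\e\Pi(z)$. So $(\mathcal RU)^\sharp\les\e\Pi$.

In the scalar regime, decompose $Q$ into the annuli $\mathsf A_\rho$ with $\rho=2^{-j}\rho_0$, $0\le j<n$, and $Q_h(z)$ with $h=2^{-n}\rho_0$. Use \eqref{ann}, together with \eqref{sob} and \eqref{dgn} on cylinders of radius $\rho/40$. The part of $w_{\rm near}$ coming from $\mathsf A_\rho$ is then bounded on $Q_{\rho/8}(z)$ by
\[
C\rho\big(\av{\nabla U}{1,2\rho}+\rho\av D{1,2\rho}\big)(z)\les\rho\Pi(z).
\]
Thus $\av{\mathcal RU}{2,h/8}(z)\les\e\Pi(z)+h\av{\nabla U\one_{\Omega_T}}{2,h}(z)$. Letting $n\to\infty$ gives $|\mathcal RU|\les\e\Pi$ a.e.

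\emph{Step 4.} It remains to show $\|\Pi\|_{s,p}\les\cD(U)$. By Lemma \ref{L:pot} and \eqref{local}, only $a_\e\sU$ and $b_\e\sU$ need comment. Consider the pairs $(\tilde s,\tilde p)$ for which $(r,q;\tilde s,\tilde p)$ is admissible. For each of them, $\|\sU\|_{\tilde s,\tilde p}\le\|\nabla U\|_{\tilde s,\tilde p}\les\cD(U)$.

First take $\frac1{\tilde p}=\frac1{\tilde q}-\frac1d$, where $\tilde q=q$ if $q<d$, and $\tilde q<d$ is close to $d$ otherwise. Then
\begin{equation}\label{aU}
\|a_\e\sU\|_{\tilde s,\tilde q}+\|a\nabla U\|_{\tilde s,\tilde q}\les\cD(U).
\end{equation}
The quadruple $(\tilde s,\tilde q;s,p)$ is admissible. It satisfies \eqref{range} if $(r,q;s,p)$ does. Next take $\frac1{\tilde s}$ in the nonempty set $[\frac1r-\frac12,\frac1s]\cap(0,\frac12)$, and let $\frac1{\tilde r}=\frac1{\tilde s}+\frac12$. Then $\|b_\e\sU\|_{\tilde r,\tilde p}\les\cD(U)$, and $(\tilde r,\tilde p;s,p)$ is admissible. Lemma \ref{L:pot} finishes the proof, provided $\kappa$ is close enough to $1$.
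\end{proof}

To treat $\cE$, we combine Theorem \ref{T:base} at all scales into a local estimate.

\begin{lemma}\label{L:pair}
Let $P<\infty$ and $16\e\le R\le R_1$. Let $w_\e$ be a $\cP_\e$-solution and $w_0$ a $\cP_0$-solution in $Q_{12R}(z_0)$. Then, at $z_0$,
\[
\av{(w_\e-w_0)^\sharp}{P,R}\les\av{w_\e-w_0}{2,12R}+(\e/R)\av{w_0}{2,12R}.
\]
\end{lemma}

\begin{proof}
Here $\mathcal J=\R$. Fix $z\in Q_R(z_0)$ within distance $\e$ of $\cO$. All means are taken at $z$. Let $\rho_j=2^{-j}R$ for $0\le j\le n$, where $8\e\le\rho_n<16\e$. Put
\[
\mathsf M=R^{-1}\av{w_0}{1,2R}+\sup_{\e\le\rho\le4R}\av{\nabla w_0}{2,\rho},\qquad\mathsf w=1+\sum_j\omega_{2\rho_j}.
\]
Take standard cutoffs $\psi_j$, supported in $Q_{\rho_j}(z)\setminus Q_{\rho_j/4}(z)$ for $j<n$ and in $Q_{\rho_n}(z)$ for $j=n$. Their sum $\psi$ should equal $1$ on $Q_{R/2}(z)$.

Let $j_0\le\infty$ be the least $j\ge1$ with $Q_{2\rho_j}(z)\subset\cO$. For $j<j_0$ set $l_j=0$. For $j\ge j_0$ let $l_j$ be a best approximation to $w_0$ in $L^1(Q_{2\rho_j}(z))$ by affine functions of $x$. Put $\mathsf e_j=\rho_j^{-1}\av{w_0-l_j}{1,2\rho_j}$. Poincar\'e's inequality gives $\mathsf e_j+|\nabla l_j|\les\mathsf M$. Lemma \ref{L:step} gives $\sum_{j\ge j_0}\mathsf e_j\les\mathsf w\mathsf M$.

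Write $\psi w_0=U+\sum_jw^j$, where $U=\sum\psi_jl_j$ and $w^j=\psi_j(w_0-l_j)$. By \eqref{cacc} and $|\nabla\hA|\les a$, the normalized $L^{2,q_0}$ norm of $\cP_0w^j$ on $Q_{\rho_j}$ is $\les\rho_j^{-1}(\mathsf e_j+\omega_{2\rho_j}\mathsf M)$. Since $\mathcal Rw^j=\cE\cP_0w^j$, Theorem \ref{T:base} and Corollary \ref{C:hold} give
\[
\sum_j\av{\mathcal Rw^j}{2,\e}\les\e\sum_j\min\{1,(\e+\delta)/\rho_j\}^{1/2}(\mathsf e_j+\omega_{2\rho_j}\mathsf M)\les\e\mathsf w\mathsf M .
\]

The function $U$ is smooth and supported in $Q_R(z)$. Since $|l_j-l_{j+1}|\les\rho_j(\mathsf e_j+\mathsf e_{j+1})$ on $Q_{\rho_j}(z)$, we have
\[
|\nabla U|\les\mathsf M,\qquad D+D^\flat\les\sum_{j\ge j_0-1}\rho_j^{-1}\mathsf e_j\one_{Q_{C\rho_j}(z)} .
\]
With \eqref{om}, this gives $\Pi(z)\les\mathsf w\mathsf M$. So $\av{\mathcal RU}{2,\e}\les\e\mathsf w\mathsf M$ by Lemma \ref{L:U}.

Finally, $w_\e-w_0-\mathcal R(\psi w_0)$ is a $\cP_\e$-solution in $Q_{R/2}(z)$. Theorem \ref{T:base} gives $\av{\mathcal R(\psi w_0)}{2,R}\les\e\mathsf M$. By Corollary \ref{C:hold} we conclude that
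\[
\av{w_\e-w_0}{2,\e}\les\av{w_\e-w_0}{2,R}+\e\mathsf w\mathsf M .
\]
Apply Poincar\'e's inequality and the local estimates to $w_\e$ and $w_0$ separately. They give
\[
(w_\e-w_0)^\sharp\les\av{w_\e-w_0}{2,\e}+\e\av{|\nabla w_\e|+|\nabla w_0|}{2,4\e}.
\]
Now take the $L^P$ mean over $z\in Q_R(z_0)$. All moments of $\mathsf w$ are bounded, by \eqref{om} and Lemma \ref{L:coef}(iv). Those of $\mathsf M$ and of the gradient terms are controlled by Theorem \ref{T:layer} and the maximal theorem.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
We first show that, for $f$ supported in $\Omega_T$,
\begin{equation}\label{E}
\|\cE f\|_{L^{s,p}(\Omega_T)}\les\e\|f\|_{r,q}.
\end{equation}
We may assume that $f$ is bounded. Indeed, solutions depend continuously on $f\in L^{r,q}$ in $L^1(\Omega_T)$, by the energy estimate or, if $m=1$, by the maximum principle.

Use nested parabolic dyadic cubes $Q$ of side $\rho_Q=2^{11+j}\e$, $j\ge0$. Let $Q^*$ be the union of $Q$ and its neighbors of the same size, and let $\hat Q$ be the parent of $Q$. Put $f_Q=f\one_{\hat Q^*\setminus Q^*}$. If $Q_0$ is a smallest cube, then
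\[
f=f\one_{Q_0^*}+\sum_{Q\supseteq Q_0}f_Q .
\]
For $Q_0$ near $\Omega_T$, only cubes of bounded size contribute.

Let $z\in Q_0$. In the energy regime, the energy estimate and \eqref{local} give
\[
(\cE(f\one_{Q_0^*}))^\sharp(z)\les\e^2\av{f^\flat}{1,C\e}(z)\les\e\,\cI_1f^\flat(z).
\]
In the scalar regime, both Green functions are $O(|z-z'|^{-d})$ by Aronson's bound. So $|\cE(f\one_{Q_0^*})(z)|\les\e\,\cI_1f(z)$. In either case Lemma \ref{L:pot} bounds this contribution.

Now fix $Q$, put $\rho=\rho_Q$, and let $Q^+$ be the $\rho/2$-neighborhood of $Q$. Let $g$ be supported in $Q^+$ with $L^2$ mean $1$. On a cylinder of radius $C\rho$ around $Q$, the functions $\cE^*g$ and $(\e/\rho)(\cP_0^*)^{-1}g$ have $L^2$ means $\les\e\rho$. This follows from Theorem \ref{T:base} and \eqref{energy}. Apply Lemma \ref{L:pair} with $R=\rho/100$, and Corollary \ref{C:hold}. The $\sharp$-norms of these two functions then have $L^{\kappa'}$ means $\les\e\rho$ on the $\e$-neighborhood of $\hat Q^*\setminus Q^*$. By duality and \eqref{local},
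\[
\Big(\fint_{Q^+}|\cE f_Q|^2+(\e/\rho)^2|\cP_0^{-1}f_Q|^2\Big)^{1/2}\les\e\rho\inf_Q\av{f^\flat}{\kappa,C\rho}.
\]
By Lemma \ref{L:pair} again, the $L^{\kappa'}$ mean of $(\cE f_Q)^\sharp$ over $Q$ has the same bound. Hence, for $0\le g\in L^{s',p'}$ and $\kappa<\min\{r,q,s',p'\}$,
\[
\sum_Q\iint_Q(\cE f_Q)^\sharp g\les\e\sum_Q\iint_Q\rho_Q\av{f^\flat}{\kappa,C\rho_Q}M_\kappa g\les\e\iint\cI_\kappa f^\flat\,M_\kappa g\les\e\|f\|_{r,q}\|g\|_{s',p'}.
\]
With \eqref{local}, this proves \eqref{E}.

Now use \eqref{split}. Its first term is bounded by Lemma \ref{L:U}. Taking $U=u_0$ gives the second estimate in \eqref{main}. In general, $|\cP_0U|\les D+a|\nabla U|$. So the first estimate follows from \eqref{E}, applied with the exponents $(r,q)$ and with the exponents $(\tilde s,\tilde q)$ of \eqref{aU}.
\end{proof}

\section{Counterexamples}

We identify a complex equation with a real system of two equations.

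\begin{proof}[\textbf{Proof of Theorem \ref{T3}(i)}]
Let $d-2<2\lambda<d$. Mooney \cite[Theorem 2.1 and Section 3]{Mo} constructed a bounded, uniformly elliptic complex matrix $B(y)$, with $|\nabla B|\les|y|^{-1}$ for $|y|>1$, and a locally Lipschitz function $w\ne0$ with the following property. The function
\[
W(x,t)=(-t)^{-(\lambda+i)/2}w(x/\sqrt{-t})
\]
solves $\partial_tW=\dv(B(x/\sqrt{-t})\nabla W)$ for $t<0$, and it is smooth up to $t=0$ away from $x=0$. Let $A(y,\tau)$ be periodic and equal to $B(y/\sqrt{-\tau})$ on $(-\frac12,\frac12)^d\times(-1,0)$.

Multiply $W$ by cutoffs in $x$ and in $t$, equal to $1$ near the origin, the second with very small support. For small $\e$, rescale the product and move the singularity to a lattice point in $\Omega_T$. Up to the singular time, the result solves \eqref{eq} with $U=0$ and a bounded $f$. Set $f=0$ afterwards. Then $u_0$ is bounded, since $\hA$ is constant and $\Omega$ is smooth. On the other hand, $\|W(\cdot,t)\|_{L^p(B_{\sqrt{-t}})}=c(-t)^{(d/p-\lambda)/2}$ with $c>0$. If $\frac2s+\frac dp<\frac d2$, we can choose $\lambda\ge\frac2s+\frac dp$, and then $u_\e\notin L^{s,p}$.

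If $\frac2s+\frac dp>\frac d2+1$, then $\frac2{r'}+\frac d{q'}<\frac d2$. By duality and time reversal, the estimate for $(r,q;s,p)$ with $U=0$ gives the estimate for $(s',p';r',q')$ and the coefficient $A^*(y,-\tau)$. So the first case applies.
\end{proof}

Nonsymmetric systems are known to behave badly in nonsmooth planar domains; see \cite{VV}. We use an explicit corner singularity.

\begin{proof}[\textbf{Proof of Theorem \ref{T3}(ii)}]
For $k>1$ let $\mathcal L=\Delta-i(k-k^{-1})\partial_1\partial_2$. Write it with a symmetric coefficient matrix, whose real part is then the identity. In the quadrant $x_1,x_2>0$ put
\[
\mathfrak s=(x_1+ikx_2)^\lambda-(x_1-ix_2/k)^\lambda,\qquad\lambda=\frac{\pi i}{\log k+i\pi/2}.
\]
Then $\mathcal L\mathfrak s=0$, and $\mathfrak s=0$ on both sides of the quadrant. Choose $k$ so large that $0<\operatorname{Re}\lambda<1/d$. For $u=(W,w)\in\mathbb C\times\R$ consider
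\[
\cP_\e u=\big(\partial_tW-\mathcal LW-\partial_1(\sin(2\pi x_1/\e)\partial_1w),\ \partial_tw-\Delta w\big).
\]
This system satisfies \eqref{ell}. The last component of each corrector vanishes, so $\cP_0$ is obtained by deleting the oscillating term.

Let $\vartheta(x_3,\dots,x_d,t)$ be real and smooth, with compact support in $(0,1)^{d-2}\times(0,T)$ and $\int\vartheta^2=1$. The function $\partial_1(\sin(2\pi x_1)\partial_1\mathfrak s)$ is not identically zero. So there is a real $\psi\in C_c^\infty((0,\infty)^2)$ with
\[
c_0:=\int\sin(2\pi x_1)\,\partial_1\psi\,\partial_1\mathfrak s\,dx_1dx_2\ne0 .
\]
For small $\e$ take $u_0=(0,\e\psi(x_1/\e,x_2/\e)\vartheta)$, $f=\cP_0u_0$ and $U=0$. Then
\[
\|f\|_{2,q_0}+\cD(u_0)\les\e^{2/q_0-1}=\e^{1/d}.
\]

We have $u_\e-u_0=(W_\e,0)$. Let $v=\zeta(x_1,x_2)\vartheta\mathfrak s$, where $\zeta$ is a fixed cutoff equal to $1$ near the corner. Then $v\in L^2(0,T;H_0^1)$, and $g=-\partial_tv-\mathcal Lv$ is bounded and independent of $\e$. Testing the equation for $W_\e$ with $v$ gives $\iint W_\e g=-c_0\e^{1+\lambda}$. Hence $\|u_\e-u_0\|_{L^1(\Omega_T)}\gtrsim\e^{1+\operatorname{Re}\lambda}$, which is not $O(\e^{1+1/d})$.
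\end{proof}

\end{document}
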